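# The Price of an Unknown Mode in Unimodal Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the least squares estimator of a unimodal sequence with the estimator that is told where the mode is. With $n$ observations and Gaussian noise of variance $\sigma^2$, the largest difference between their squared error risks is $(6\sqrt3+o(1))\sigma^2\log n$. This yields an oracle inequality with leading constant one. It also leads to the exact worst-case risk over unimodal sequences with $k$ pieces, which is asymptotic to $(k-1+6\sqrt3)\sigma^2\log(n/k)$ for $2\le k=o(n)$. When the true sequence is not unimodal, we show that the oracle inequality fails and determine the order of the necessary correction. The proofs rest on an identity for the effect of moving the mode and on a branching random walk.

## 1. Introduction

This paper is about the statistical cost of locating the mode in unimodal regression. We observe
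$$y_i=\theta_i^*+z_i,\qquad i=1,\dots,n,$$
with independent $N(0,\sigma^2)$ errors, and fit a sequence that first increases and then decreases. For $0\le m\le n$ define the closed convex cone
$$K_m=\{v\in\mathbb R^n:\ v_1\le\dots\le v_m,\ \ v_{m+1}\ge\dots\ge v_n\}.$$
The unimodal sequences form the nonconvex set $\mathcal U_n=\bigcup_mK_m$.

Let $\hat\theta^m$ be the projection of $y$ onto $K_m$, which consists of two separate monotone regressions. The least squares estimator (LSE) over $\mathcal U_n$ is $\hat\theta=\hat\theta^{\hat m}$, where $\hat m$ minimizes $\|y-\hat\theta^m\|$ and ties are broken in any measurable way. It can be computed in linear time (Stout, 2008). We study the risks
$$R(\theta^*)=\mathbb E\|\hat\theta-\theta^*\|^2,\qquad R_s(\theta^*)=\mathbb E\|\hat\theta^s-\theta^*\|^2 .$$
Dividing by $n$ gives mean squared errors. When $\theta^*\in K_s$, the second is the risk of an oracle that knows the mode.

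Throughout, $L=\log(en)$ and $H_n=\sum_{j\le n}1/j$. We write $k(u)$ for the number of maximal intervals on which $u$ is constant. Intervals are sets of integers, and $C,c$ denote positive universal constants.

The oracle's risk is well understood, following Zhang (2002), Chatterjee, Guntuboyina and Sen (2015) and Bellec (2018). Suppose $u\in K_s$ is constant on each of $k$ intervals, of lengths $n_1,\dots,n_k$, that partition $(0,s]$ and $(s,n]$. Bellec's isotonic oracle inequality, applied on both sides of $s$, gives for every $\theta^*\in\mathbb R^n$
$$R_s(\theta^*)\le\|u-\theta^*\|^2+\sigma^2\sum_jH_{n_j}\le \|u-\theta^*\|^2+\sigma^2k\log\frac{en}k.\tag{1.1}$$

Less is known about $\hat\theta$. Chatterjee and Lafferty (2019) proved that it attains the isotonic worst-case rate and adapts to piecewise constant sequences. In the preprint version, their adaptive bound for a unimodal $\theta^*$ with a total of $k$ pieces on the two sides of a mode is
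$$\|\hat\theta-\theta^*\|^2\le12\sigma^2k\log\frac{en}k+48(\alpha+2)\sigma^2k\log n$$
with probability at least $1-4n^{-\alpha}$. Bellec (2018) and Flammarion, Mao and Rigollet (2019) obtained oracle inequalities, which in terms of risk take the form
$$R(\theta^*)\le C\min_{u\in\mathcal U_n}\Big\{\|u-\theta^*\|^2+\sigma^2k(u)\log\frac{en}{k(u)}\Big\},\qquad C>1.\tag{1.2}$$
Bellec's bound has constant one for the unsquared norm, but this is lost on squaring. The survey of Guntuboyina and Sen (2018) records as open whether the risk satisfies a *sharp* oracle inequality, that is, one with coefficient one on $\|u-\theta^*\|^2$.

We show that it does when $\theta^*$ is unimodal, and that it does not in general. We also identify the optimal remainder relative to the oracle in both cases.

## 2. Results

Our first result determines the price of the unknown mode. Put $\rho_n=\sqrt{L\log(eL)}$, so that $\rho_n=o(\log n)$.

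**Theorem 2.1.** *For all $n$, all $s$ and all $\theta^*\in K_s$,*
$$R(\theta^*)\le R_s(\theta^*)+\sigma^2\big(6\sqrt3\,L+C\rho_n\big).\tag{2.1}$$
*The constant is optimal: as $n\to\infty$,*
$$\max_s\sup_{\theta^*\in K_s}\{R(\theta^*)-R_s(\theta^*)\}=(6\sqrt3+o(1))\,\sigma^2\log n .$$

The remainder does not depend on the complexity of $\theta^*$. Every isotonic risk bound therefore carries over with its leading constant unchanged. In particular we obtain a sharp oracle inequality.

**Corollary 2.1.** *For every $\theta^*\in\mathcal U_n$,*
$$R(\theta^*)\le\min_{u\in\mathbb R^n}\Big\{\|u-\theta^*\|^2+\sigma^2k(u)\log\frac{en}{k(u)}\Big\}+\sigma^2\big((1+6\sqrt3)L+C\rho_n\big).$$

The second theorem is the exact form of the adaptive risk bound.

**Theorem 2.2.** *If $\theta^*\in\mathcal U_n$ has $k\ge2$ pieces, then*
$$R(\theta^*)\le\sigma^2\Big((k-1)\log\frac{en}{k-1}+6\sqrt3\,L+C\rho_n\Big).\tag{2.2}$$
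*For every sequence $k=k_n$ with $2\le k=o(n)$,*
$$\sup_{\theta^*\in\mathcal U_n,\ k(\theta^*)\le k}R(\theta^*)\sim(k-1+6\sqrt3)\,\sigma^2\log\frac nk .\tag{2.3}$$
*If $\theta^*$ is constant, then $R(\theta^*)\le(1+3\sqrt3)\sigma^2L$ and $R(\theta^*)\sim(1+3\sqrt3)\sigma^2\log n$.*

The last theorem removes the assumption of unimodality. Write $d$ for Euclidean distance and define
$$r_n(t)=L+(tL)^{2/3}+t .$$

**Theorem 2.3.** *For all $\theta^*\in\mathbb R^n$ and all $s$,*
$$R(\theta^*)\le R_s(\theta^*)+C\sigma^2r_n\big(d(\theta^*,K_s)/\sigma\big).\tag{2.4}$$
*Consequently,*
$$R(\theta^*)\le\min_{u\in\mathcal U_n}\Big\{\|u-\theta^*\|^2+\sigma^2k(u)\log\frac{en}{k(u)}+C\sigma^2r_n\big(\|u-\theta^*\|/\sigma\big)\Big\}.\tag{2.5}$$
*Conversely, for all $n\ge n_0$ and $t\ge0$, there are $\theta^*\in\mathbb R^n$ and $u\in\mathcal U_n$ with $k(u)\le2$ and $\|u-\theta^*\|\le\sigma t$ such that*
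$$R(\theta^*)\ge\|u-\theta^*\|^2+2\sigma^2L+c\,\sigma^2r_n(t).\tag{2.6}$$

In view of (1.1), the lower bound shows that $r_n$ has the optimal order in both (2.4) and (2.5). Letting $t\to\infty$ shows that no sharp oracle inequality with a remainder depending only on $n$, $\sigma$ and $k(u)$ can hold for all $\theta^*$.

**Remark 2.1.** There is also a comparison of losses that holds for arbitrary errors. For $\theta^*\in K_s$, Lemma 3.2 gives
$$\|\hat\theta-\hat\theta^s\|^2\le25\,\Xi,\qquad\|\hat\theta-\theta^*\|^2\le\|\hat\theta^s-\theta^*\|^2+17\,\Xi ,$$
where $\Xi$ depends only on $z$. For Gaussian errors, Lemma 4.1 gives $\Xi\le\sigma^2(18L+6x)$ with probability at least $1-e^{-x}$.

The same tail bound holds, with other constants, for independent centered errors bounded by $\sigma$. Indeed, symmetrization and contraction compare the expectation of each norm in (3.4) with its Gaussian value. Concentration for convex Lipschitz functions and a union bound then complete the argument.

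**Remark 2.2.** Theorem 2.2 concerns the LSE, not the minimax risk. Gao, Han and Zhang (2020) study minimax rates for piecewise constant monotone and unimodal sequences.

## 3. Mode Shifting Lemma

This section is deterministic. The projection $\Pi x$ onto a closed convex cone $\mathcal C$ is the unique $v\in\mathcal C$ such that $\langle x-v,g\rangle\le0$ for all $g\in\mathcal C$, with equality at $g=v$. The map $x\mapsto\|\Pi x\|$ is subadditive and 1-Lipschitz, and
$$\|\Pi x\|^2=\langle x,\Pi x\rangle=\max_{g\in\mathcal C}\{2\langle x,g\rangle-\|g\|^2\},\qquad\langle x,g\rangle\le\|\Pi x\|\,\|g\|\quad(g\in\mathcal C),\tag{3.1}$$
$$\|\Pi x-\Pi x'\|^2\le\langle x-x',\Pi x-\Pi x'\rangle .\tag{3.2}$$

For an interval $J$, let $\bar x_J$ be the mean of $x_J$, and let $x_J^\uparrow$ and $x_J^\downarrow$ be its nondecreasing and nonincreasing least squares fits. We use two classical facts (Robertson, Wright and Dykstra, 1988). The first is the formula
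$$(x_J^\uparrow)_i=\min_{b\in J,\,b\ge i}\ \max_{a\in J,\,a\le i}\bar x_{[a,b]}.\tag{3.3}$$
The second is that $x_J-x_J^\uparrow$ sums to zero on each level set of $x_J^\uparrow$. It follows that $(x_J^\uparrow-t)_+$ and $-(t-x_J^\uparrow)_+$ are the projections of $x_J-t$ onto the nonnegative and the nonpositive nondecreasing sequences, respectively.

Fix $s<m$ and put $I=(s,m]$. Define four cones of vectors in $\mathbb R^n$ **whose entries sum to zero**:

- $\mathcal P$: nondecreasing on $I$, and zero elsewhere.
- $\mathcal Q$: nonincreasing on $I$, and zero elsewhere.
- $\mathcal E$: nonnegative and nondecreasing on $(0,s]$, nonpositive and nondecreasing on $I$, and zero elsewhere.
- $\mathcal F$: nonpositive and nonincreasing on $I$, nonnegative and nonincreasing on $(m,n]$, and zero elsewhere.

Let $P,Q,E,F$ denote the projections onto these cones.

**Lemma 3.1.** *For every $x\in\mathbb R^n$,*
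$$\Pi_{K_m}x-\Pi_{K_s}x=P(x)+F(x)-Q(x)-E(x),$$
$$\|\Pi_{K_m}x\|^2-\|\Pi_{K_s}x\|^2=\|P(x)\|^2+\|F(x)\|^2-\|Q(x)\|^2-\|E(x)\|^2 .$$
*If $x\in K_s$, then $P(x)=F(x)=0$.*

*Proof.* Let $a=x^\uparrow_{(0,s]}$, $p=x_I^\uparrow$, $q=x_I^\downarrow$ and $r=x^\downarrow_{(m,n]}$. On $I$ we have $P(x)=p-\bar x_I$ and $Q(x)=q-\bar x_I$.

As in the pool adjacent violators algorithm, choose $\alpha$ with $\sum_i(a_i-\alpha)_+=\sum_i(\alpha-p_i)_+$. Set
$$w=\big((a-\alpha)_+,\ -(\alpha-p)_+,\ 0\big)\in\mathcal E .$$
The first two parts of $w$ are the projections of $x-\alpha$ onto the corresponding sign-constrained cones. Since elements of $\mathcal E$ sum to zero, $w=E(x)$.

On $(0,m]$, the vector $v=(a,p)-w=(\min(a,\alpha),\max(p,\alpha))$ is nondecreasing, and $x-v=(x-(a,p))+w$. Both summands have nonpositive inner product with every nondecreasing vector. For $w$, this is because it sums to zero and is first nonnegative and then nonpositive. Both summands are also orthogonal to $v$: the first by the level set property, and the second because $v=\alpha$ on the support of $w$. Hence $v=x^\uparrow_{(0,m]}$.

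This identity and its mirror image give
$$\Pi_{K_m}x=(a,p,r)-E(x),\qquad\Pi_{K_s}x=(a,q,r)-F(x).$$
Subtracting proves the first claim. Taking inner products with $x$ and using (3.1) proves the second.

Finally, an element of $\mathcal P$ or $\mathcal F$ is supported on $(s,n]$, sums to zero, and is first nonpositive and then nonnegative. Its inner product with any $x\in K_s$ is therefore nonpositive. ∎

Define
$$\Xi=\max_J\max\{\|z_J^\uparrow\|^2,\|z_J^\downarrow\|^2\},\tag{3.4}$$
where $J$ ranges over all intervals. If $v$ is monotone on each of $j$ disjoint intervals and zero elsewhere, then (3.1) gives $|\langle z,v\rangle|\le\sqrt{j\Xi}\,\|v\|$.

Also put
$$\Gamma=\|y-\hat\theta^s\|^2-\|y-\hat\theta\|^2=\|\hat\theta\|^2-\|\hat\theta^s\|^2\ge0 .$$
Expanding the squares gives
$$\|\hat\theta-\theta^*\|^2-\|\hat\theta^s-\theta^*\|^2=2\langle z,\hat\theta-\hat\theta^s\rangle-\Gamma .\tag{3.5}$$

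**Lemma 3.2.** *Let $\theta^*,z\in\mathbb R^n$ and $s$ be arbitrary, and let $D=d(\theta^*,K_s)$. Then*
$$\|\hat\theta-\hat\theta^s\|\le5\sqrt\Xi+4D,\qquad d(\theta^*,K_{\hat m})\le C(D+\sqrt\Xi),$$
$$\|\hat\theta-\theta^*\|^2\le\|\hat\theta^s-\theta^*\|^2+17\,\Xi+14D\sqrt\Xi .$$

*Proof.* The case $\hat m=s$ is trivial, so by reflection assume $m=\hat m>s$. Since $P$ and $F$ vanish on $K_s$, we have $\|P(\theta^*)\|\le D$ and $\|F(\theta^*)\|\le D$. Also $\|P(z)\|^2\le\Xi$ and $\|F(z)\|^2\le2\Xi$. By subadditivity,
$$\tau:=\big(\|P(y)\|^2+\|F(y)\|^2\big)^{1/2}\le\sqrt2D+\sqrt{3\Xi}.$$
Since $\Gamma\ge0$, Lemma 3.1 gives $\|Q(y)\|^2+\|E(y)\|^2\le\tau^2$. Hence
$$\|\hat\theta-\hat\theta^s\|\le2\sqrt2\,\tau\le4D+2\sqrt{6\Xi}.$$
The vector $\hat\theta-\hat\theta^s$ is monotone on each of $(0,s]$, $I$ and $(m,n]$. The right side of (3.5) is thus at most $2\sqrt{3\Xi}\,(4D+2\sqrt{6\Xi})$, which proves the bound on the loss.

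Finally, Lemma 3.1 applied to $\theta^*$ gives
$$d(\theta^*,K_m)^2\le D^2+\|Q(\theta^*)\|^2+\|E(\theta^*)\|^2.$$
Writing $\theta^*=y-z$ shows that each of the last two norms is at most $\tau+\sqrt{2\Xi}$. ∎

## 4. Oracle Inequalities

From now on we rescale so that $\sigma=1$. By (3.5), it suffices to bound $\mathbb E\langle z,\hat\theta-\hat\theta^s\rangle$. Controlling a selected estimator through such a covariance term is in the spirit of the excess optimism of Tibshirani and Rosset (2019).

For an interval $J$ define
$$A^+(J)=\|(z_J^\downarrow)_+\|^2,\quad A^-(J)=\|(z_J^\uparrow)_-\|^2,\quad B^+(J)=\|(z_J^\uparrow)_+\|^2,\quad B^-(J)=\|(z_J^\downarrow)_-\|^2 .$$
Thus $\|z_J^\uparrow\|^2=A^-(J)+B^+(J)$ and $\|z_J^\downarrow\|^2=A^+(J)+B^-(J)$. Each of the four variables is the squared norm of a projection onto a sign-constrained monotone cone. Padding with zeros in (3.1) shows that $A^\pm$ increases when $J$ is extended to the right, and $B^\pm$ increases when $J$ is extended to the left.

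The squared norm of the projection of a standard Gaussian vector onto a polyhedral cone is a mixture of $\chi^2_j$ laws, weighted by the conic intrinsic volumes (Amelunxen et al., 2014). For the cone $\{v_1\ge\dots\ge v_N\ge0\}$, these weights have generating function $\prod_{j\le N}(\omega+2j-1)/(2j)$ (Kabluchko, Vysotsky and Zaporozhets, 2017, Theorem 4.2).

Hence, if $W$ is any of the four variables, $|J|=N$, $\lambda<1/2$ and $\omega=(1-2\lambda)^{-1/2}$, then
$$\mathbb Ee^{\lambda W}=\prod_{j=1}^N\Big(1+\frac{\omega-1}{2j}\Big)\le e^{(\omega-1)H_N/2}.\tag{4.1}$$
In particular,
$$\mathbb EW=H_N/2,\qquad\log\mathbb Ee^{\lambda(W-H_N/2)}\le C\lambda^2H_N\quad(|\lambda|\le1/4).\tag{4.2}$$

Let $M(J)$ be the maximum of $2\langle z_J,v\rangle-\|v\|^2$ over nonnegative unimodal $v\in\mathbb R^J$. Put
$$M_n=M((0,n])=\max_m\{B^+((0,m])+A^+((m,n])\},$$
$$\Delta_s=\max_{s\le m\le n}\{A^-((s,m])-A^+((s,m])\}\ge0 .$$

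**Lemma 4.1.** *We have $\mathbb Ee^{M_n/3}\le e^{\sqrt3L}$, $\mathbb Ee^{\Xi/6}\le e^{3L}$ and $\mathbb E\Delta_s\le C\rho_n$. In particular, $\mathbb EM_n\le3\sqrt3\,L$.*

*Proof.* Take $\lambda=1/3$ in (4.1), so that $\omega=\sqrt3$. Independence of the two sides of $m$ gives
$$\mathbb Ee^{M_n/3}\le(n+1)e^{(\sqrt3-1)H_n}\le e^{\sqrt3L}.$$
By Cauchy–Schwarz, $\mathbb Ee^{\|z_J^\uparrow\|^2/6}\le e^{(\sqrt3-1)L/2}$, and likewise for $z_J^\downarrow$. There are $n(n+1)\le e^{2L}$ terms in (3.4), which proves the second bound.

For the third, consider the lengths $N\le n-s$ that are powers of two or equal to $n-s$. There are at most $2L$ of them. Let $Z$ be the largest of the deviations $|A^\pm((s,s+N])-H_N/2|$ over these lengths. Applying (4.2) with $\lambda=\pm\frac14\sqrt{\log(eL)/L}$ gives $\mathbb EZ\le C\rho_n$. Every positive $m-s$ lies between two such lengths $N\le N'\le2N$. Monotonicity of $A^\pm$ then gives $\Delta_s\le2Z+1/2$. ∎

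Next we control the noiseless effect of selecting the mode.

**Lemma 4.2.** *Let $\theta^*\in\mathbb R^n$, $D=d(\theta^*,K_s)$ and $S=\langle z,\Pi_{K_{\hat m}}\theta^*-\Pi_{K_s}\theta^*\rangle$. Then $\mathbb ES\le C(D+\sqrt L)$.*

*Proof.* Write $\theta^*-\Pi_{K_m}\theta^*=g_m+g_m'$, with supports in $(0,m]$ and $(m,n]$ respectively. Then
$$\mathbb ES=-\mathbb E\langle z,g_{\hat m}+g'_{\hat m}\rangle.$$
The vector $g_m$ is the residual from projecting $\theta^*$ onto $\{v\in\mathbb R^n:v_1\le\dots\le v_m\}$. These cones are nested, so
$$\|g_m-g_{m'}\|^2\le\big|\,\|g_m\|^2-\|g_{m'}\|^2\big| .$$
The set $\{g_m:\|g_m\|\le t\}$ contains $0$ and is therefore covered by $1+t^2/\epsilon^2$ balls of radius $\epsilon$. Dudley's entropy bound gives
$$\mathbb E\max_{m:\|g_m\|\le t}|\langle z,g_m\rangle|\le Ct.$$

By Lemma 3.2, $\|g_{\hat m}\|\le C(D+\sqrt\Xi)$. The event $\{\Xi\le30L\}$ thus contributes at most $C(D+\sqrt L)$ to $\mathbb E|\langle z,g_{\hat m}\rangle|$. Its complement has probability at most $n^{-2}$. By Hölder's inequality, it contributes at most
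$$Cn^{-1}(\mathbb E\|z\|^4)^{1/4}\big(\mathbb E(D+\sqrt\Xi)^4\big)^{1/4}\le C(D+\sqrt L).$$
The same argument applies to $g'_{\hat m}$. ∎

When $m=\hat m>s$, Lemma 3.1 applied to $y$ and to $\theta^*$ gives
$$\langle z,\hat\theta-\hat\theta^s\rangle=S+\delta_P+\delta_F-\delta_Q-\delta_E.\tag{4.3}$$
Here $\delta_P=\langle z,P(y)-P(\theta^*)\rangle$, and the other three are defined in the same way. All four are nonnegative by (3.2).

*Proof of (2.1).* Let $\theta^*\in K_s$ and suppose $m=\hat m>s$. Since $P(\theta^*)=0$, subadditivity gives $\|P(y)\|\le\|P(z)\|$. Hence $\delta_P\le\|P(z)\|^2$ by (3.1). Similarly,
$$\delta_F\le\|F(z)\|^2\le B^-(I)+A^+((m,n]).$$

We also need a lower bound on $\delta_Q$. Since $\theta^*$ is nonincreasing on $I$, the vector $\theta^*-Q(\theta^*)$ is constant on $I$, and so it is orthogonal to $\mathcal Q$. With $w=Q(y)-Q(\theta^*)$, this gives
$$0\ge\langle y-Q(y),Q(z)\rangle=\langle z-w,Q(z)\rangle.$$
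Hence $\|w\|\ge\|Q(z)\|$, and (3.2) yields $\delta_Q\ge\|Q(z)\|^2$.

Now
$$\|P(z)\|^2-\|Q(z)\|^2=\|z_I^\uparrow\|^2-\|z_I^\downarrow\|^2=A^-(I)+B^+(I)-A^+(I)-B^-(I).$$
On substituting in (4.3), the terms $B^-(I)$ cancel, leaving
$$\langle z,\hat\theta-\hat\theta^s\rangle\le S+B^+(I)+A^+((m,n])+A^-(I)-A^+(I)\le S+M_n+\Delta_s .$$
If $\hat m<s$, the same holds with $\Delta_s$ replaced by its mirror image $\Delta_s'$. Thus the bound $S+M_n+\Delta_s+\Delta_s'$ is valid in all cases. Combining (3.5) with Lemmas 4.1 and 4.2, we obtain
$$R(\theta^*)\le R_s(\theta^*)+6\sqrt3\,L+C\rho_n-\mathbb E\Gamma ,\tag{4.4}$$
which implies (2.1). ∎

*Proof of Corollary 2.1.* Let $\theta^*\in K_s$ and $u\in\mathbb R^n$. Cut the partition into pieces of $u$ at $s$, which increases $\sum_jH_{n_j}$ by at most $L$. The vector of averages of $\theta^*$ over the resulting intervals lies in $K_s$. It is at least as close to $\theta^*$ as $u$ is. Apply (1.1) to this vector, and then apply (2.1). ∎

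*Proof of (2.4) and (2.5).* For a monotone vector $v$ on an interval $J$, let
$$\Phi(v)=\max_{v'}\{2\langle z_J,v'-v\rangle-\|v'-v\|^2\},$$
where $v'$ ranges over vectors that are monotone in a specified direction shared by $v$. Lemma A.1 shows that $\sqrt{\Phi(v)}$ is 1-Lipschitz in $z$, and that $\mathbb E\Phi(v)\le C(L+(\|v\|L)^{2/3})$.

Suppose $m=\hat m>s$. By (3.2),
$$\delta_P\le2\delta_P-\|P(y)-P(\theta^*)\|^2\le\Phi(P(\theta^*)_I).$$
In the same way, $\delta_F\le\Phi(F(\theta^*)_I)+\Phi(F(\theta^*)_{(m,n]})$.

As $m$ ranges over both sides of $s$, at most $3n$ variables $\Phi(v)$ arise. Each has a deterministic $v$ with $\|v\|\le D$. By Gaussian concentration, their maximum has expectation at most $C(L+(DL)^{2/3})$. Now (2.4) follows from (3.5), (4.3) and Lemma 4.2.

For (2.5), take $s$ to be the right endpoint of the highest piece of $u$ and use (1.1). ∎

## 5. Adaptive Risk Bound

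We first show that the union bound for $M_n$ is asymptotically exact. The idea is to stack nonnegative unimodal bumps at successively finer scales, each placed on the top of the previous one. The best stack corresponds to the extremal particle of a branching random walk.

We use the following theorem of Hammersley, Kingman and Biggins; see Biggins (1976) or Shi (2015, Chapter 1).

**Theorem 5.1.** *Attach independent copies of a random vector $(g_1,\dots,g_b)$ to the vertices of a rooted $b$-ary tree, $b\ge2$, with $g_i$ labeling the edge to the $i$th child. Suppose $\psi(\lambda)=\log\mathbb E\sum_ie^{\lambda g_i}$ is finite for some $\lambda>0$. Let $G_r$ be the largest sum of labels along a path from the root to depth $r$. Then $G_r/r\to\inf_{\lambda>0}\psi(\lambda)/\lambda$ almost surely.*

**Lemma 5.1.** *As $n\to\infty$, $M_n/\log n\to3\sqrt3$ in probability, and $\mathbb EM_n\sim3\sqrt3\log n$.*

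*Proof.* By Lemma 4.1, only the lower bound in probability is needed. Fix integers $\nu\ge13$ and $h\ge2$. Put $b=\nu h$, $\delta=\sqrt{3/\nu}$ and $r=\lfloor\log n/\log b\rfloor$. Repeatedly divide $(0,b^r]$ into $b$ equal intervals, forming a tree of depth $r$.

*Step 1: independent labels.* For a vertex $J$, let $\phi_J=\mathbf 1_J/\sqrt{|J|}$ and $\zeta_J=\langle z,\phi_J\rangle$. Let $\eta_J$ be auxiliary independent standard normal variables. If $J$ has children $J_1,\dots,J_b$, define
$$\xi^J_i=\zeta_{J_i}+(\eta_J-\zeta_J)/\sqrt b .$$
Each $\xi^J$ is $N(0,I_b)$. The vectors $\phi_{J_i}-\phi_J/\sqrt b$ associated with different vertices $J$ are orthogonal, so the $\xi^J$ are independent.

Let $\mathcal C_i\subset\mathbb R^b$ be the cone of nonnegative unimodal vectors that have a mode at $i$ and are supported within distance $h$ of $i$. Label the edge from $J$ to $J_i$ by $g_i=\|\Pi_{\mathcal C_i}\xi^J\|^2$. Since $g_i\le\|\xi^J\|^2$, the function $\psi$ is finite for $\lambda<1/2$.

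*Step 2: the speed.* Let $h\le m\le b-h$. Consider the nonnegative vectors that are nondecreasing on $(m-h,m]$, nonincreasing on $(m,m+h]$, and zero elsewhere. They all belong to $\mathcal C_m\cup\mathcal C_{m+1}$. Thus $\max(g_m,g_{m+1})$ dominates a sum of two independent variables with the law in (4.1) for $N=h$. It follows that
$$e^{\psi(\lambda)}\ge\frac{(\nu-2)h}2\prod_{j=1}^h\Big(1+\frac{\omega-1}{2j}\Big)^2 .$$
For $1<\omega\le3$, the inequality $\log(1+x)\ge x-x^2/2$ bounds the product below by $e^{-\pi^2/6}h^{\omega-1}$. Since $\nu\ge13$, we get $\psi(\lambda)\ge\omega\log h$. Moreover,
$$\frac\omega\lambda=\frac{2\omega^3}{\omega^2-1}\ge3\sqrt3 .$$
For $\omega>3$, monotonicity of $\psi$ gives $\psi(\lambda)/\lambda\ge6\log h$. For $\lambda\ge1/2$ we have $\psi(\lambda)=\infty$.

By Theorem 5.1, the best path $J^0\supset\dots\supset J^r$ therefore has total label
$$G\ge(3\sqrt3-o_P(1))\,r\log h.$$

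*Step 3: a test vector.* Let $v^j\in\mathbb R^b$ be the projection that defines the $j$th label on this path, for $0\le j<r$. Put $\gamma_j=\|v^j\|^2$, so that $G=\sum_j\gamma_j$, and set
$$V_j=\sum_iv^j_i\,\phi_{J^j_i},\qquad V=\sum_{j<r}V_j.$$
Every $V_j$ is nonnegative and unimodal, with a mode at the leaf $J^r$. The same is therefore true of $V$.

We have $\|V_j\|^2=\gamma_j$. Since $v^j$ has at most $3h$ nonzero entries,
$$0\le\langle V_j,\phi_{J^j}\rangle=b^{-1/2}\sum_iv_i^j\le\delta\sqrt{\gamma_j}.$$
On $J^{j+1}$, the vector $V_j$ is constant and at most $\sqrt{\gamma_j/|J^{j+1}|}$. For $j<l$ it follows that $\langle V_j,V_l\rangle\le\delta\,b^{-(l-j-1)/2}\sqrt{\gamma_j\gamma_l}$. Summing gives $\|V\|^2\le(1+4\delta)G$.

Next,
$$\langle z,V_j\rangle=\gamma_j+(\zeta_{J^j}-\eta_{J^j})\langle V_j,\phi_{J^j}\rangle .$$
Hence $\langle z,V\rangle\ge G-\delta\sqrt{GY}$, where $Y$ is the maximum over all paths of $\sum_{j<r}(\zeta_{J^j}-\eta_{J^j})^2$.

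For a fixed path, these $r$ Gaussian variables have covariance matrix $I+(b^{-|j-l|/2})_{j,l}$, whose norm is at most $4$. The sum of their squares thus has moment generating function at most $2^{r/2}$ at $1/16$. A union bound over paths gives $\mathbb P(Y>32\log n)\le n^{-1/2}$.

With probability tending to one, we conclude that
$$\sqrt{M_n}\ge\frac{\langle z,V\rangle}{\|V\|}\ge\frac{\sqrt G-\delta\sqrt{32\log n}}{\sqrt{1+4\delta}}$$
whenever the right side is positive. Since $r\log h/\log n\to\log h/\log(\nu h)$, letting $h\to\infty$ and then $\nu\to\infty$ completes the proof. ∎

The extremal signal for Theorem 2.1 is a spike just too small to be selected. The LSE pays once for fitting noise and again for missing the spike.

**Lemma 5.2.** *Let $\theta^*=(a,0,\dots,0)$ with $a=\sqrt{\beta\log n}$, where $0\le\beta<3\sqrt3$ is fixed. Then, simultaneously for all least squares solutions,*
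$$\|\hat\theta-\theta^*\|^2\ge(1+3\sqrt3+\beta-o_P(1))\log n .$$

*Proof.* Split $(0,n]$ into thirds $J_1,J_2,J_3$. Let $v$ equal $-(z_{J_1}^\uparrow)_-$ on $J_1$, the maximizer defining $M(J_2)$ on $J_2$, and $-(z_{J_3}^\downarrow)_-$ on $J_3$. This vector is unimodal, and $v_1=O_P(1)$ by (3.3). By (4.2) and Lemma 5.1,
$$\|\hat\theta\|^2\ge2\langle y,v\rangle-\|v\|^2=A^-(J_1)+M(J_2)+B^-(J_3)+2av_1=(1+3\sqrt3+o_P(1))\log n .$$

Let $h=\lceil\sqrt{\log n}\,\rceil$. If $\hat m\le h$, then
$$\|\hat\theta\|^2\le\|y_{(0,h]}\|^2+\|z^\downarrow_{(h,n]}\|^2=(\beta+1+o_P(1))\log n .$$
So $\hat m>h$ with probability tending to one. On that event, (3.3) gives $\hat\theta_1\le\bar y_{(0,h]}=O_P(1)$. The lemma now follows from
$$\|\hat\theta-\theta^*\|^2=\|\hat\theta\|^2+a^2-2a\hat\theta_1.\qquad∎$$

*Completion of the proof of Theorem 2.1.* The signal in Lemma 5.2 lies in $K_1$ and has $R_1(\theta^*)=1+H_{n-1}$. Take expectations in the lemma and let $\beta\uparrow3\sqrt3$. ∎

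*Proof of Theorem 2.2.* For a constant signal we may assume $\theta^*=0$. Then
$$\|\hat\theta\|^2\le M_n+A^-((0,n])+B^-((0,n]),$$
and the right side has expectation at most $(1+3\sqrt3)L$. Lemma 5.2 with $\beta=0$ gives the matching lower bound.

To prove (2.2), we show that $\mathbb E\Gamma$ in (4.4) pays for the highest piece of $\theta^*$. Let this piece be $(t,t+N]$, and subtract a constant so that $\theta^*=0$ on it. Then $\theta^*\le0$ everywhere. If $N$ is below a universal constant, (1.1) and (2.1) with $s=t+N$ already give (2.2).

Otherwise put $h=\lfloor N/4\rfloor$, $s=t+2h$ and $J=(s-h,s+h]$. By (1.1),
$$R_s(\theta^*)\le(k-1)\log\frac{en}{k-1}+2H_N ,$$
so it suffices to show that $\mathbb E\Gamma\ge2H_N$.

Let $\kappa=\max(0,\hat\theta^s_{s-h},\hat\theta^s_{s+h+1})$. By (3.3), $\hat\theta^s_{s-h}\le\max_{a\le s-h}\bar z_{[a,s]}$, and a mirror bound holds on the right. Doob's $L^2$ inequality for the reverse martingale of averages gives $\mathbb E\kappa^2\le8/h$.

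Let $w$ be the maximizer defining $M(J)$, so that $\|w\|^2=M(J)$. Replacing $\hat\theta^s$ on $J$ by $\kappa+w$ produces a unimodal vector, which fits $y$ no better than $\hat\theta$. Since $y=z$ on $J$, this gives
$$\Gamma\ge M(J)+2\kappa\sum_{i\in J}(z_i-w_i)-2h\kappa^2-\|z^\uparrow_{(s-h,s]}\|^2-\|z^\downarrow_{(s,s+h]}\|^2 .$$
Taking expectations and using Cauchy–Schwarz and Lemma 5.1,
$$\mathbb E\Gamma\ge\mathbb EM_{2h}-8\sqrt{\mathbb EM_{2h}}-24-2H_h=(3\sqrt3-2-o(1))\log N$$
as $N\to\infty$. This exceeds $2H_N$ for large $N$, because $3\sqrt3>4$. Thus (2.2) holds.

The right side of (2.2) increases with $k$ and equals $(k-1+6\sqrt3)\log(n/k)+O(k+\rho_n)$. This proves the upper bound in (2.3).

For the lower bound, divide $(0,n]$ into $k-1$ intervals, each of length at least $N=\lfloor n/(k-1)\rfloor\to\infty$. On the first, use the signal of Lemma 5.2 for that interval's length. On the $j$th, for $j\ge2$, use the constant $-(j-1)T$. The resulting $\theta^*$ is unimodal with at most $k$ pieces.

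Let $\mathcal V$ be the set of vectors that are unimodal on the first interval and nonincreasing on each of the others. Least squares solutions over $\mathcal U_n$ and over $\mathcal V$ lie within distance $2\|z\|$ of $\theta^*$. When $T>4\|z\|$, the two sets coincide within that ball, so the solutions agree. Letting $T\to\infty$ and applying Fatou's lemma, the supremum in (2.3) is at least
$$(1+3\sqrt3+\beta-o(1))\log N+(k-2)H_N .$$
Letting $\beta\uparrow3\sqrt3$ finishes the proof. ∎

## 6. Lower Bound under Misspecification

We prove (2.6) with one construction for each term of $r_n(t)$. Throughout, $n$ is large and $C_0$ is a large universal constant.

*The range $t\le C_0\sqrt L$.* Here $r_n(t)\le CL$. Take $u=\theta^*$ in Lemma 5.2, with $\beta=1$.

*The range $C_0\sqrt L\le t\le L^2$.* Here $r_n(t)\le C(tL)^{2/3}$. We make a spike compete with a staircase that is slightly weaker but can fit more noise. Put
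$$\ell=\lfloor\tfrac14\log_4n\rfloor,\qquad q=\lfloor(t^2/(4\ell))^{1/3}\rfloor .$$
Then $q\le CL$ and $q\ell\ge c(tL)^{2/3}$. We can make $q$ exceed any prescribed constant by choosing $C_0$ large.

Build a nondecreasing vector $f$ from right to left. For $j=1,\dots,\ell$ in turn, lay down $q$ blocks of length $4^j$, with values
$$2q\,2^{-j},\ (2q-1)2^{-j},\ \dots,\ (q+1)2^{-j}.$$
Set the remaining entries to zero. Then $\|f\|^2\le4q^3\ell\le t^2$, and the support of $f$ has size at most $2qn^{1/4}$. For $m\le n/2$ and large $n$, it follows that
$$\|f^\downarrow_{(m,n]}\|^2=\frac{(\sum_if_i)^2}{n-m}\le1 .$$
Let $u=(a,0,\dots,0)$ with $a^2=\|f\|^2+q\ell/16$, and let $\theta^*=u+f$.

For a block $J$ of length $4^j$, adding $\phi_J=\mathbf 1_J/\sqrt{|J|}$ raises it by $2^{-j}$. Doing this for any collection of blocks preserves monotonicity. Raise exactly those blocks with $\langle z,\phi_J\rangle>1$. With probability tending to one there are at least $q\ell/8$ of them, and then (3.1) gives
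$$\|\hat\theta^n\|^2\ge\|f\|^2+2\langle z,f\rangle+q\ell/8 .$$
On the other hand, for $1\le m\le n/2$,
$$\|\hat\theta^m\|^2\le(a+z_1)^2+\Xi+(\sqrt\Xi+1)^2\le a^2+2az_1+4\Xi+2 .$$
This also covers $m=0$, because $K_0\subset K_1$.

The event $\langle z,f\rangle\ge az_1$ has probability $1/2$. If $C_0$ is large, then $4\Xi+2<q\ell/16$ with probability tending to one. Hence $\mathbb P(\hat m>n/2)\ge1/3$.

If $\hat m>n/2$, the loss is at least $a^2(1-2/n)\ge a^2-1$. If $\hat m\le n/2$, it is at least $\|f\|^2-1$. Therefore
$$R(\theta^*)\ge\|f\|^2-1+q\ell/48,$$
which gives (2.6).

*The range $t\ge L^2$.* Here $r_n(t)\le3t$. We use a two-point argument like those for the suboptimality of selectors in aggregation (Juditsky, Rigollet and Tsybakov, 2008). It applies to every estimator with values in $\mathcal U_n$.

Let $\theta^+=(t+1,0,\dots,0,t)$, and let $\theta^-$ be its reversal. The vector $u=(t+1,\frac t{n-1},\dots,\frac t{n-1})$ has two pieces, and its squared distance from $\theta^+$ is
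$$d_0^2=t^2\,\frac{n-2}{n-1}.$$
If $v$ is unimodal and $v_1\le v_n$, then $v_i\ge v_1$ for all $i$. Consequently
$$\|v-\theta^+\|^2\ge(t+1-v_1)^2+(n-2)(v_1)_+^2\ge(t+1)^2\frac{n-2}{n-1}\ge d_0^2+t .$$
If $v_1\ge v_n$, the same calculation at the other end gives $\|v-\theta^+\|^2\ge d_0^2$. Symmetric statements hold for $\theta^-$.

Since $\|\theta^+-\theta^-\|=\sqrt2$, the total variation distance between the two laws of $y$ is less than $3/5$. Thus
$$\mathbb P_{\theta^+}(\hat\theta_1\le\hat\theta_n)+\mathbb P_{\theta^-}(\hat\theta_1\ge\hat\theta_n)\ge2/5 .$$
One of the two risks is therefore at least $d_0^2+t/5$. Using $u$ or its reversal, this completes the proof of Theorem 2.3. ∎

## 7. Discussion

For unimodal signals, not knowing the mode costs at most $(6\sqrt3+o(1))\sigma^2\log n$ in risk, and a single spike attains this cost. The constant $3\sqrt3$ is the minimum of $2\omega^3/(\omega^2-1)$ over $\omega>1$. It balances the number of possible modes against the noise that can be fitted around each one.

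We have not determined the second-order term in Theorem 2.1, and Theorem 2.3 is optimal only up to constants. The exact constants are proved only for Gaussian errors. Lemma 3.2 holds for any errors, but it is useful only when $\Xi$ is small. Some restriction of this kind is needed, since Baraud (2026) shows that the unimodal LSE can be inconsistent under heteroscedastic noise.

## Appendix

**Lemma A.1.** *Let $v\in\mathbb R^N$ be nondecreasing, with $N\le n$, and let $z\sim N(0,I_N)$. Define*
$$\Phi=\max\{2\langle z,w\rangle-\|w\|^2:\ v+w\text{ is nondecreasing}\}.$$
*Then $\sqrt\Phi$ is a 1-Lipschitz function of $z$, and $\mathbb E\Phi\le C\big(L+(\|v\|L)^{2/3}\big)$.*

*Proof.* Put $w^\tau=(v+\tau z)^\uparrow-v$ for $\tau>0$. The maximum is attained at $w^1$, and $\Phi$ is differentiable in $z$ with gradient $2w^1$. By (3.2), $\|w^1\|^2\le\Phi$. This proves the Lipschitz claim.

We first bound $\mathbb E\|w^1\|^2$ by the local bias and variance method of Zhang (2002). Let $h_i$ be the largest power of two $h\ge1$ such that
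$$i+h-1\le N\quad\text{and}\quad v_{i+h-1}-v_i\le h^{-1/2}.$$
By (3.3),
$$w^1_i\le h_i^{-1/2}+\max_{a\le i}\bar z_{[a,\,i+h_i-1]}.$$
Doob's inequality then gives $\mathbb E(w_i^1)_+^2\le9/h_i$.

If $h_i=h$, then either $i+2h-1>N$ or $v_{i+2h-1}-v_i>(2h)^{-1/2}$. So at most $2h$ indices with $h_i=h$ have values $v_i$ in any given real interval of length $(2h)^{-1/2}$. For $\kappa>0$, at most $Ch(1+\kappa)$ of them therefore satisfy $|v_i|\le\kappa h^{-1/2}$. The others satisfy $1/h_i\le v_i^2/\kappa^2$. Summing over the at most $2L$ values of $h$ gives
$$\sum_i\frac1{h_i}\le CL(1+\kappa)+\frac{\|v\|^2}{\kappa^2}.$$
Optimize over $\kappa$, treat the negative parts symmetrically, and rescale. The result is
$$\mathbb E\|w^\tau\|^2\le C\big(\tau^2L+\tau^{4/3}(\|v\|L)^{2/3}\big).\tag{A.1}$$

Now let $\varphi(\tau)=\max_w\{2\langle z,w\rangle-\|w\|^2/\tau\}$, over the same set of $w$. This maximum is attained at $w^\tau$, and $0\le\varphi(\tau)\le\tau\|z\|^2$. Using $w^\tau$ as a candidate in $\varphi(\tau/2)$ gives
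$$\varphi(\tau)-\varphi(\tau/2)\le\|w^\tau\|^2/\tau .$$
Hence
$$\Phi=\varphi(1)\le\sum_{j\ge0}2^j\|w^{2^{-j}}\|^2 .$$
Taking expectations and summing the two geometric series from (A.1) completes the proof. ∎
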